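\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\Tnorm}[1]{|||#1|||}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tR}{\widetilde R}
\newcommand{\tg}{\widetilde g}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{A Space--Time Trefftz Method of Almost Optimal Complexity\\
for Wave Problems in Piecewise Smooth Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
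\maketitle

\begin{abstract}
Trefftz spaces remove one dimension from the number of local unknowns of a
space--time discretisation. We prove that this dimension can also be removed from
the total work. We consider the scalar wave equation in $n$ space dimensions with
piecewise smooth coefficients. Boundaries and interfaces are smooth, or polygonal if
$n=2$. For any $\delta,M>0$ we construct a scheme that propagates all data of
frequency at most $\lambda$ over a unit time interval with error $O(\lambda^{-M})$
in $O(\lambda^{n+\delta})$ operations, set-up included. Time stepping costs
$\lambda^{n+1}$ operations, and the exponent $n$ cannot be lowered. No assumption is
made on the rays: caustics, glancing, corner diffraction and trapping are all
allowed. As a consequence, Helmholtz scattering problems at wavenumber $k$ with
non-trapping obstacles and variable media can be solved in $O(k^{n+\delta})$
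operations.
\end{abstract}

\section{Introduction}

In this paper we construct a space--time Trefftz method for the wave equation whose
total cost is, up to an arbitrarily small power, that of reading the initial datum.

Trefftz methods are built from functions that solve the differential equation in
each space--time element. Kretzschmar, Moiola, Perugia and Schnepp \cite{KMPS}
proved that, in one space dimension, a Trefftz discontinuous Galerkin (DG) method
attains the accuracy of degree $p$ with $O(p)$ instead of $O(p^2)$ functions per
element. In $n$ space dimensions the count is $O(p^n)$ instead of $O(p^{n+1})$
\cite{EKSW,MP}, and quasi-Trefftz spaces give the same saving for smooth
coefficients \cite{IMS}. The reason is that a wave is determined by
$n$-dimensional data.

So far this saving has not lowered the order of the work. Consider waves of
frequency $\lambda$ in a domain of unit size over a unit time. The datum has about
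$\lambda^n$ degrees of freedom. A mesh of size $H\ge1/\lambda$ has $H^{-n-1}$
space--time elements, each of which needs about $(\lambda H)^n$ Trefftz functions.
With dense element matrices the work is of order
$\lambda^{2n}H^{n-1}\ge\lambda^{n+1}$, no better than for classical time stepping.
Sparse space--time grids \cite{BMPS,FMPP} aim at the cost of one stationary problem.
They exploit mixed smoothness, which gives no saving for a wave that oscillates at
frequency $\lambda$ in both space and time.

Faster algorithms are known in two complementary situations. In smooth media
\emph{without boundaries or interfaces}, the propagator is a sum of Fourier integral
operators, and large time steps can be taken with wave packets or geometrical optics
\cite{DY,Stolk,CDY}. For \emph{constant coefficients} with boundaries there are fast
retarded-potential methods \cite{ESM,BK}. In addition, Ahmad et al.\ \cite{Ahmad}
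evaluate many steps of a constant finite difference stencil at once, by using the
fast Fourier transform away from the boundary and a recursion near it. We know of no
algorithm proved to solve the differential problem at cost close to $\lambda^n$
when variable media are combined with boundaries or interfaces. In that setting the
Fourier integral representation breaks down at glancing rays and corners, and no
fundamental solution is explicitly available.

Our main result, Theorem~\ref{th:main}, gives the cost $O(\lambda^{n+\delta})$ for
every $\delta>0$ and any algebraic accuracy in the energy norm. The exponent $n$ is
optimal (Corollary~\ref{cor:opt}). Theorem~\ref{th:helm} deduces a solver of cost
$O(k^{n+\delta})$ for the Helmholtz equation. Solvers of nearly linear complexity
at high frequency are the goal of sweeping preconditioners \cite{EY}, and
convergence is proved for related Schwarz methods \cite{GGGLS}. Here too we know of
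no earlier proof of such an operation count for variable media with obstacles.

The scheme covers the space--time domain by boxes whose size grows with the distance
from boundaries and interfaces. In each box the wave is expanded in generalised
plane waves. For constant coefficients these are exact trigonometric Trefftz
functions, a choice mentioned in \cite[section~5.2]{KMPS}. A finite element solver
advances the solution only in a thin layer along boundaries and interfaces. The
boxes are coupled by a partition of unity rather than by DG fluxes.

Several ingredients are borrowed. The recursion in the distance from the boundary is
in the spirit of \cite{Ahmad}. The local waves are Lax's asymptotic solutions
\cite{Lax}; see \cite{ID} for generalised plane waves as trial functions. They are
summed by a butterfly algorithm \cite{MB,CDY}, and the finite element solves are
localised as in \cite{MaPe}. The new point is a stable coupling of these tools. Each
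local solver is accurate only on resolved waves, so the splitting could amplify
unresolved errors at each of the $\lambda$ smallest steps. We prevent this by a
nested family of spectral filters. Every level of the recursion then approximates,
\emph{in operator norm}, an operator whose powers are under control.

The paper is organised as follows. Section~\ref{s:model} states the problems and
section~\ref{s:scheme} defines the scheme. Section~\ref{s:analysis} proves its
stability and bounds its cost, given three properties of the local solvers. These
are verified in section~\ref{s:approx}. Section~\ref{s:rates} contains the main
theorems, and section~\ref{s:concl} discusses their limits. The fast summation is
described in appendix~\ref{app}.

\section{Model problems}\label{s:model}

Let $\Omega\subset\IR^n$, $n\ge2$, be an open set that is bounded or has bounded
complement. It is partitioned into finitely many subdomains $\Omega_i$, and
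$\Sigma:=\bigcup_i\partial\Omega_i$ is compact. We assume one of the following:
\begin{itemize}
\item[(G1)] $\Sigma$ is a finite disjoint union of closed $C^\infty$ hypersurfaces;
\item[(G2)] $n=2$, and $\Omega$ and the $\Omega_i$ are Lipschitz with polygonal
boundaries.
\end{itemize}
We write $r(x)$ for the distance from $x$ to the vertices in case (G2), and set
$r=\infty$ in case (G1).

On $\Omega_i$ the scalar coefficient $\rho$ and the real symmetric matrix $a$ are
the restrictions of $\rho_i,a_i\in C^\infty(\IR^n)$. These are uniformly positive
and bounded with all their derivatives. We fix $c_*$ such that
$\xi\cdot a_i\xi\le c_*^2\rho_i|\xi|^2$. Let
\[
A:=-\rho^{-1}\nabla\cdot(a\nabla\,\cdot\,),\qquad \Lambda:=A^{1/2},
\]
where $A$ is the self-adjoint operator in $H:=L^2(\Omega,\rho\di x)$ with form
domain $H^1_0(\Omega)$. The norms of $H$ and $H^2:=H\times H$, and the
corresponding operator norms, are denoted by $\N\cdot$.

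The initial boundary value problem is
\begin{equation}\label{eq:ivp}
\partial_t^2u+Au=0,\qquad (u,\partial_tu)|_{t=0}=U_0\in H^1_0(\Omega)\times H.
\end{equation}
Its solution is $(u,\partial_tu)=S(t)U_0$, where
\[
S(t)=\begin{pmatrix}\cos t\Lambda&\Lambda^{-1}\sin t\Lambda\\
-\Lambda\sin t\Lambda&\cos t\Lambda\end{pmatrix}.
\]
The group $S$ preserves $\Tnorm{(u,v)}^2:=\N{\Lambda u}^2+\N v^2$ and propagates
supports with speed at most $c_*$. In section~\ref{ss:helm} we also consider the
Helmholtz equation $(A-k^2)u=f$.

\begin{rem}
For Neumann conditions, replace $H^1_0(\Omega)$ by $H^1(\Omega)$ throughout. Both
polarisations of Maxwell's equations in two dimensions are thus included.
\end{rem}

We use two standard regularity results. The first is the local estimate for
boundary value and transmission problems \cite[Chapter~4]{McLean}, iterated and
rescaled. For $u\in D(A^k)$, with derivatives taken in each $\Omega_i$,
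\begin{equation}\label{eq:reg}
\sum_{|\alpha|\le2k}d^{|\alpha|}\N{\partial^\alpha u}_{L^2(B(x,d)\cap\Omega)}
\le C_k\sum_{l=0}^kd^{2l}\N{A^lu}_{L^2(B(x,2d)\cap\Omega)}.
\end{equation}
This holds if $d\le c_0\min\{1,r(x)\}$, with $c_0>0$ depending on the geometry. It
also holds if $d\le1$ and $B(x,2d)$ does not meet $\Sigma$. The second result is
higher integrability \cite{Groger}: in case (G2) there is $s>2$ such that
\begin{equation}\label{eq:meyers}
\N{\nabla u}_{L^s(\Omega\cap\{r<1\})}\le C(\N{Au}+\N u)\qquad\forall u\in D(A).
\end{equation}

We count operations in exact arithmetic. Unit cost is assigned to arithmetic
operations, comparisons, the integer part and elementary functions. The same holds
for the evaluation of a derivative of fixed order of the coefficients, of the maps
describing the geometry, or of the two fixed cut-off functions $\psi,\eta$ below.

\section{Space--time Trefftz discretisation}\label{s:scheme}

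\subsection{Mesh and notation}\label{ss:mesh}

The scheme depends on a number of levels $J\ge2$, a large odd order $K$, and an
integer $m\to\infty$. It resolves frequencies up to $m^J$. Given
$\theta\in[\frac12,1]$, we define time steps, bandwidths and a meshwidth by
\begin{equation}\label{eq:scales}
\tau_j:=\theta m^{j-J},\qquad \mu_j:=m^{J+1-j/J}\quad(0\le j\le J-1),
\qquad h:=\frac1{m\mu_0}=m^{-J-2}.
\end{equation}
Thus $\tau_j=m\tau_{j-1}\le1/m$ and $\mu_{j-1}=m^{1/J}\mu_j$.

The constants $C,c>0$ may depend on the problem, on $J$ and on $K$, but not on $m$
or $\theta$. The exponent $\gamma$ depends \emph{only on $n$}, and may increase from
line to line. A quantity is called
\[
\text{\emph{moderate} if it is at most } Cm^{c_1},\qquad
\text{\emph{negligible} if it is at most } Cm^{c_1-c_2K},
\]
where $c_1,c_2>0$ may depend on the problem and on $J$, but \emph{not on $K$}. The
product of a moderate and a negligible quantity is negligible. We write
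$B\approx B'$ if $\N{B-B'}$ is negligible. All statements are meant for $K$
sufficiently large and $m\ge m_0(J,K)$.

We fix a conforming simplicial mesh of $\Omega$ that resolves $\Sigma$. Its element
maps are smooth in case (G1) and affine in case (G2). If $\Omega$ is unbounded, the
mesh is periodic outside a ball, and only the part that is used is generated. We
refine it in reference coordinates, keeping it conforming and shape-regular, until
each element $E$ has diameter
\[
h_E\simeq m^{-1}\max\big\{m^{-K/2},\ \min\{1/\mu_0,\ r|_E\}\big\}.
\]
So $h_E\simeq h$, except for a geometric grading within distance $1/\mu_0$ of the
vertices. Let $\calN(G)$ be the number of elements that meet a set $G$, and $G^{+d}$
the $d$-neighbourhood of $G$. Then
\begin{equation}\label{eq:count}
\begin{aligned}
\calN\big(B(x,1/\mu_0)\big)&\le Cm^n\log m,\\
\calN(\Sigma^{+d})&\le Cd(1+d)^{n-1}h^{-n}\log m\qquad(d\ge1/\mu_0).
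\end{aligned}
\end{equation}

Let $X\subset H$ consist of the functions that are polynomials of degree at most
$K$, in reference coordinates, on each element. Let $V:=X\cap H^1_0(\Omega)$. We
denote by $P$ the orthogonal projection of $H$ onto $X$, and by $I$ the elementwise
Lagrange interpolation. Scalar operators act on pairs componentwise.

Every element integral below is that of a polynomial times a function that is smooth
at the scale $1/\mu_0=mh$. A quadrature rule of sufficiently high fixed order
computes it with relative error $O(m^{-K})$. The mass and stiffness forms are thus
perturbed by a relative amount $O(m^{-K})$. All these errors are negligible, and we
do not display them.

An operator $B$ on $X$ or $X^2$ has \emph{reach} $d$ if
$\supp BU\subset(\supp U)^{+d}$. It is \emph{local with reach $d$} if, in addition,
$BU$ can be computed in $Cm^\gamma\calN((\supp U)^{+d})$ operations.

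Fix $\eta\in C_c^\infty((-1,1)^n)$ with $\eta\ge0$ and
$\sum_{\nu\in\IZ^n}\eta(\cdot-\nu)=1$. Set $D:=2c_*+4$. For $1\le j\le J-1$ and
$\nu\in\IZ^n$ define
\[
\eta_{j\nu}:=\eta(\cdot/\tau_j-\nu),\quad
Q_{j\nu}:=\tau_j\big(\nu+[-D,D]^n\big),\quad
Q'_{j\nu}:=\tau_j\big(\nu+[-c_*-1,c_*+1]^n\big).
\]
We call $\nu$ \emph{interior} if $Q_{j\nu}$ lies in one subdomain $\Omega_i$. The
test need not be exact: cubes within distance $\tau_j$ of $\Sigma$ may be rejected.
On $\Omega$ we set
\[
\chi_j:=1-\sum_{\nu\text{ interior}}\eta_{j\nu}.
\]
Then $\chi_j=1$ on $\Sigma^{+3\tau_j}$ and $\supp\chi_j\subset\Sigma^{+C\tau_j}$.

\subsection{Local Trefftz spaces}\label{ss:gpw}

Let $A_i$ and $S_i(t)$ be defined as $A$ and $S(t)$, but on $\IR^n$ with the
coefficients $\rho_i,a_i$. Set $L:=\partial_t^2+A_i$ and
$\varpi(x,\xi):=(\xi\cdot a_i\xi/\rho_i)^{1/2}$. We recall the construction of
\cite{Lax}.

For $\xi\ne0$ and $|t|\le t_0$, with $t_0>0$ independent of $x$ and $\xi$, let
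$\varphi^\pm$ solve
\[
\partial_t\varphi^\pm=\pm\varpi(x,\nabla\varphi^\pm),\qquad
\varphi^\pm|_{t=0}=x\cdot\xi.
\]
Then $L(e^{i\varphi^\pm}b)=e^{i\varphi^\pm}(i\mathcal D^\pm b+Lb)$, where
\[
\mathcal D^\pm b:=2\partial_t\varphi^\pm\,\partial_tb
-2\rho_i^{-1}a_i\nabla\varphi^\pm\cdot\nabla b+(L\varphi^\pm)b.
\]
Given $\alpha,\beta\in\mathbb C$, put $b_{-1}^\pm=0$ and solve
$i\mathcal D^\pm b_l^\pm=-Lb_{l-1}^\pm$ for $0\le l\le K$. The initial values are
fixed by
\[
b_l^++b_l^-=\alpha\delta_{l0},\qquad
i\varpi(b_l^+-b_l^-)=\beta\delta_{l1}-\partial_t(b_{l-1}^++b_{l-1}^-)
\qquad\text{at }t=0.
\]
The amplitude $b_l^\pm$ is homogeneous of degree $-l$ in $\xi$. For $|\xi|\ge1$ and
$|\alpha|+|\beta|\le1$, the function
$w:=\sum_\pm e^{i\varphi^\pm}\sum_lb_l^\pm$ satisfies, uniformly in $x$ and $t$,
\begin{equation}\label{eq:wkb}
Lw=O(|\xi|^{-K}),\qquad w|_{t=0}=\alpha e^{ix\cdot\xi},\qquad
\partial_tw|_{t=0}=\beta e^{ix\cdot\xi}+O(|\xi|^{-K}).
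\end{equation}

Write $(w,\partial_tw)^\top=\sum_\pm e^{i\varphi^\pm}B^\pm(\alpha,\beta)^\top$. The
entries of the matrices $B^\pm$ are finite sums of homogeneous functions of $\xi$ of
degree at most one. Let $\varphi_K^\pm$ and $B_K^\pm$ be the Taylor polynomials in
$t$ of degree $K$ of $\varphi^\pm$ and $B^\pm$. We define
\begin{equation}\label{eq:W}
W(t,x,\xi):=\sum_\pm e^{i\varphi_K^\pm}B_K^\pm\quad(\xi\ne0),\qquad
W(t,x,0):=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\end{equation}
The Taylor coefficients are found by differentiating the equations above at $t=0$.
They are fixed algebraic expressions in $\xi$ and in the derivatives of
$\rho_i,a_i$ at $x$. Hence no rays are traced, and $\varphi_K^\pm$ and $B_K^\pm$ are
evaluated in $O(1)$ operations.

The local space on the box $Q_{j\nu}\times(0,\tau_j)$ is spanned by the columns of
$W(\cdot,\cdot,\xi)$ for
\[
\xi\in\Xi_j:=\Big\{\xi\in\frac{\pi}{D\tau_j}\IZ^n:\ |\xi|_\infty\le\mu_{j-1}\Big\}.
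\]
For constant coefficients these functions solve the wave equation exactly.

The \emph{box solver} $F_{j\nu}$ acts on $U\in X^2$ in two steps. First it computes
the Fourier coefficients $c_\xi\in\mathbb C^2$, $\xi\in\Xi_j$, of $\eta_{j\nu}U$ on
$Q_{j\nu}$. Then it returns
\begin{equation}\label{eq:box}
I\Big(\sum_{\xi\in\Xi_j}W(\tau_j,\cdot,\xi)c_\xi\Big)
\end{equation}
on the elements that meet $Q'_{j\nu}$, and zero elsewhere. Both steps are carried
out by the algorithm of appendix~\ref{app}. We set
$F_j:=\sum_{\nu\text{ interior}}F_{j\nu}$.

\subsection{The scheme}\label{ss:scheme}

Fix an even function $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on
$[-1,1]$. The \emph{filters} and the filtered propagators are
\[
\Psi_j:=\psi(\Lambda/\mu_j),\qquad S_j:=S(\tau_j)\Psi_j.
\]
We call $g\in C^\infty[0,\infty)$ \emph{admissible} if $g(s)=0$ for $s\ge4\mu_0^2$
and if $(\mu_0/m)^{2l}\sup|g^{(l)}|$ is moderate for all $0\le l\le K$. Since
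$1/\mu_j\le m/\mu_0$ and $\tau_0\le m/\mu_0$, each $\Psi_j$ and each entry of $S_0$
has the form $g(A)$ with $g$ admissible.

Such operators are approximated through the resolvent $R:=(1+A/\mu_0^2)^{-1}$. Set
\[
\mathfrak b(u,v):=(u,v)+\mu_0^{-2}(\Lambda u,\Lambda v),\qquad
\N v_{\mathfrak b}^2:=\mathfrak b(v,v).
\]
For $w\in X$ and an element $E$, let $u^E$ solve $\mathfrak b(u^E,v)=(\one_Ew,v)$
for all $v$. Here $u^E$ and $v$ range over the functions of $V$ supported in
$E^{+m/\mu_0}$. We put $\tR w:=\sum_Eu^E$.

For admissible $g$, let $G(y):=g(\mu_0^2(1/y-1))$, so that $g(A)=G(R)$. Let $G_d$ be
its Chebyshev interpolant on $[0,1]$ of degree $d:=m^3$. We define
\[
\tg:=G_d(\tR),
\]
evaluated with the three-term recurrence. This gives operators $\tPsi_j$ and
$\tS_0$.

The scheme is the recursion
\begin{equation}\label{eq:scheme}
\tS_jU:=F_j\tPsi_jU+\tS_{j-1}^{\,m}\,P\big(\chi_j\tPsi_jU\big),
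\qquad 1\le j\le J-1.
\end{equation}
The part of the wave that cannot reach $\Sigma$ within the time $\tau_j$ is advanced
in one step by the box solvers. The rest is advanced by $m$ steps of the next finer
level.

\section{Analysis of the scheme}\label{s:analysis}

The analysis uses only the following properties, which are proved in
section~\ref{s:approx}.
\begin{itemize}
\item[(P1)] If $g$ is admissible, then $\tg$ is local with reach $Cm^3\tau_0$, and
$\tg P\approx g(A)$.
\item[(P2)] $F_j$ is local with reach $C\tau_j$, the norm $\N{F_jP}$ is moderate,
and $F_jP\Psi_j\approx S(\tau_j)(1-\chi_j)\Psi_j$.
\item[(P3)] $\N{\Lambda^{K+1}\chi_j\Psi_j}\le C\mu_j^{K+1}$.
\end{itemize}

\subsection{Stability and consistency}

\begin{lemma}\label{lem:powers}
Let $\N{B^l}\le\beta$ for $0\le l\le N$, and let
$\N{\widetilde B-B}\le\varepsilon$ with $2N\beta\varepsilon\le1$. Then
$\N{\widetilde B^l-B^l}\le2N\beta^2\varepsilon$ for $0\le l\le N$.
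\end{lemma}
\begin{proof}
We have
$\widetilde B^l-B^l=\sum_{i<l}B^{l-1-i}(\widetilde B-B)\widetilde B^i$. If
$\N{\widetilde B^i}\le2\beta$ for all $i<l$, the norm of this sum is at most
$2N\beta^2\varepsilon\le\beta$. Hence $\N{\widetilde B^l}\le2\beta$, and we conclude
by induction.
\end{proof}

\begin{proposition}[Accuracy in operator norm]\label{prop:acc}
For $0\le j\le J-1$ and every moderate integer $N\ge1$,
\[
\tS_j^{\,N}P\approx S_j^N=S(N\tau_j)\Psi_j^N.
\]
\end{proposition}
\begin{proof}
Since $0\le\psi\le1$, the spectral theorem gives
$\N{S_j^l}\le C(\mu_0+l\tau_j)$ for all $l\ge0$. Also
$\tS_j^{\,N}P=(\tS_jP)^N$. By Lemma~\ref{lem:powers}, at each level it suffices to
treat $N=1$.

For $j=0$ this is (P1). Let $j\ge1$ and assume the assertion at level $j-1$. By
(P1), (P2) and \eqref{eq:scheme},
\begin{align*}
\tS_jP&=F_jP\,\tPsi_jP+\tS_{j-1}^{\,m}P\,\chi_j\tPsi_jP\\
&\approx S(\tau_j)(1-\chi_j)\Psi_j+S(\tau_j)\Psi_{j-1}^m\chi_j\Psi_j
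=S_j-S(\tau_j)(1-\Psi_{j-1}^m)\chi_j\Psi_j.
\end{align*}
The function $1-\psi(\sigma/\mu_{j-1})^m$ lies in $[0,1]$ and vanishes for
$\sigma\le\mu_{j-1}$. Moreover $\N{S(\tau_j)(1+\Lambda)^{-1}}\le C$. By (P3), the
norm of the last term is at most
\[
C\mu_{j-1}^{-K}\N{\Lambda^{K+1}\chi_j\Psi_j}
\le C\mu_j(\mu_j/\mu_{j-1})^K=C\mu_jm^{-K/J},
\]
which is negligible. Each of the $J$ levels multiplies the error by a moderate
factor, so the exponents $c_1,c_2$ remain independent of $K$.
\end{proof}

\subsection{Operation count}

\begin{proposition}[Cost]\label{prop:cost}
The operator $\tS_j$ has reach $Cm^3\tau_j$. The computation of $\tS_jU$ takes at
most
\[
Cm^\gamma\Big(\calN\big((\supp U)^{+Cm^3\tau_j}\big)+h^{-n}\Big)
\]
operations.
\end{proposition}
\begin{proof}
Let $d_j$ be the reach of $\tS_j$. By (P1) and (P2), $d_0\le Cm^3\tau_0$ and
$d_j\le Cm^3\tau_0+C\tau_j+md_{j-1}$. Hence $d_j\le Cm^3\tau_j$.

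The \emph{own work} of a call to $\tS_i$ is all its work except the calls to
$\tS_{i-1}$. By (P1) and (P2), for an input $U'$ it is at most
$Cm^\gamma\calN((\supp U')^{+Cm^3\tau_i})$. For the outermost call this is the first
term in the assertion.

For each $i<j$ there are $\tau_j/\tau_i$ nested calls to $\tS_i$. The input of such
a call arises from a function supported in $(\supp\chi_{i+1})^{+Ch}$ by fewer than
$m$ applications of $\tS_i$. It is therefore supported in $\Sigma^{+Cm^4\tau_i}$. By
\eqref{eq:count}, its own work is at most $Cm^\gamma\tau_ih^{-n}$. The nested calls
at level $i$ thus cost $Cm^\gamma\tau_jh^{-n}$ in total, and there are fewer than
$J$ such levels.
\end{proof}

The last step is the source of the saving. A level with steps $m$ times shorter acts
on a layer $m$ times thinner.

\section{Approximation estimates}\label{s:approx}

\subsection{Band-limited functions}

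Let $\Pi:=\one_{[0,3\mu_0]}(\Lambda)$.

\begin{lemma}\label{lem:fe}
If $u=\Pi u$, then $Iu\in V$, and $\N{u-Iu}_{\mathfrak b}$ is at most a negligible
multiple of $\N u$. In particular $P\Pi\approx\Pi$.
\end{lemma}
\begin{proof}
We have $\N{A^lu}\le(3\mu_0)^{2l}\N u$ for all $l$. First let $E$ be an element with
$r\ge m^{-K/2}$ on $E$. Choose $x\in E$ and $d:=c_0\min\{1/\mu_0,r(x)\}$, so that
$h_E\le Cd/m$. The standard interpolation estimate and \eqref{eq:reg}, with
$2k=K+1$, give
\[
\N{u-Iu}_{H^1(E)}\le Cm^{-K}d^{-1}\sum_{l\le k}\mu_0^{-2l}
\N{A^lu}_{L^2(B(x,2d)\cap\Omega)}.
\]
Here $d^{-1}\le Cm^{K/2}$, and each point lies in at most $Cm^n$ of these balls. The
sum of the squared errors over these elements is therefore at most
$Cm^{n-K}\N u^2$.

The remaining elements occur only in case (G2), and their total area is
$O(m^{-K})$. Since $s>2=n$, the interpolation operator is stable in $W^{1,s}$. By
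H\"older's inequality and \eqref{eq:meyers}, the $H^1$ error on these elements is at
most $Cm^{-K(1/2-1/s)}\mu_0^2\N u$.

Finally, $u$ is continuous and vanishes on $\partial\Omega$, so $Iu\in V$.
\end{proof}

\begin{lemma}\label{lem:cut}
For $w\in H$ and $|\alpha|\le K+1$,
\begin{equation}\label{eq:cut}
\sum_{\nu\text{ interior}}\N{\partial^\alpha(\eta_{j\nu}\Psi_jw)}^2
\le C\mu_j^{2|\alpha|}\N w^2.
\end{equation}
Moreover, {\rm(P3)} holds.
\end{lemma}
\begin{proof}
For interior $\nu$, the support of $\eta_{j\nu}$ is at distance at least $3\tau_j$
from $\Sigma$, and $1/\mu_j\le\tau_j$. We apply \eqref{eq:reg} to $\Psi_jw$ on balls
of radius $1/\mu_j$. The Leibniz rule and the bounded overlap of the supports give
\eqref{eq:cut}.

Each $\eta_{j\nu}\Psi_jw$ is compactly supported in one $\Omega_i$, where $A$ is a
differential operator with smooth coefficients. Since $K+1$ is even,
\eqref{eq:cut} bounds $\Lambda^{K+1}\sum_\nu\eta_{j\nu}\Psi_jw$ by
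$C\mu_j^{K+1}\N w$. The same bound holds for $\Lambda^{K+1}\Psi_jw$. Subtracting
gives (P3).
\end{proof}

\subsection{Filters and the smallest time step}

Let $R_h:H\to V$ be the Galerkin approximation of $R$, defined by
$\mathfrak b(R_hw,v)=(w,v)$ for all $v\in V$. It is self-adjoint in $H$, and
$R_h=R_hP$. The quantities $(R_hw,w)$ and $(Rw,w)$ are the suprema of
$2\,\mathrm{Re}(w,v)-\N v_{\mathfrak b}^2$ over $V$ and over $H^1_0(\Omega)$,
respectively. Hence
\begin{equation}\label{eq:order}
0\le R_h\le R\le1.
\end{equation}

\begin{lemma}\label{lem:res}
The operator $\tR$ is local with reach $Cm/\mu_0$. The operators $\tR P-R_h$ and
$(R_h-R)\Pi$ have negligible norms as maps from $H$ to
$(H^1_0(\Omega),\N\cdot_{\mathfrak b})$.
\end{lemma}
\begin{proof}
By \eqref{eq:count}, each patch problem has at most $Cm^{2n}\log m$ unknowns. It is
solved by Gaussian elimination in $Cm^\gamma$ operations. This proves locality. The
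bound on $(R_h-R)\Pi$ follows from C\'ea's lemma and Lemma~\ref{lem:fe}, because $R$
commutes with $\Pi$.

Let $w\in X$ be supported in an element $E$, and let $u_h:=R_hw$. For
$\varrho\ge1/\mu_0$, let $e(\varrho)$ be the part of $\N{u_h}_{\mathfrak b}^2$ due
to the elements at distance greater than $\varrho$ from $E$. Let $0\le\zeta\le1$ be
a cut-off function with $|\nabla\zeta|\le C\mu_0$, equal to $0$ on
$E^{+\varrho+1/\mu_0}$ and to $1$ outside $E^{+\varrho+2/\mu_0}$. On each element,
by scaling, the $\mathfrak b$-norm of $I(\zeta u_h)$ is at most $C$ times that of
$u_h$. Since $I(\zeta u_h)\in V$ vanishes on $E$, we have
$\mathfrak b(u_h,I(\zeta u_h))=0$. This gives
\[
e(\varrho+3/\mu_0)\le C\big(e(\varrho)-e(\varrho+3/\mu_0)\big),
\qquad\text{hence}\qquad e(\varrho)\le Ce^{-c\mu_0\varrho}\N w^2.
\]

The patch solution $u^E$ is the $\mathfrak b$-orthogonal projection of $u_h$ onto
the patch space. Comparing it with $I((1-\zeta)u_h)$ for $\varrho=m/(2\mu_0)$, we
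find $\N{u_h-u^E}_{\mathfrak b}\le Ce^{-cm}\N w$. Outside the patch,
$u_h-u^E=u_h$. So on any element $E'$ the $\mathfrak b$-norm of $u_h-u^E$ is at most
$C\exp(-c\max\{m,\mu_0\operatorname{dist}(E,E')\})\N w$. Schur's test and
\eqref{eq:count} now bound the norm of $\tR P-R_h$ by $Cm^\gamma e^{-cm}$.
\end{proof}

\begin{proposition}
Property {\rm(P1)} holds.
\end{proposition}
\begin{proof}
The operator $\tg$ involves $d=m^3$ applications of $\tR$. It is therefore local
with reach $Cm^4/\mu_0\le Cm^3\tau_0$.

To estimate the error, let $\Pi^\perp:=1-\Pi$ and
\[
R':=\Pi R\Pi+\Pi^\perp R_h\Pi^\perp.
\]
By Lemma~\ref{lem:res}, $R_h\Pi\approx R\Pi$, and by taking adjoints
$\Pi R_h\approx\Pi R$. Therefore $\tR P\approx R_h\approx R'$. The operator $R'$ is
self-adjoint with spectrum in $[0,1]$. By \eqref{eq:order}, both $R'$ and $R$ are
bounded by $1/10$ on the range of $\Pi^\perp$. Since $G$ vanishes on $[0,1/5]$, we
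obtain the exact identity
\[
G(R')=G(R)=g(A).
\]

By admissibility, $m^{-2K}\sup|G^{(K)}|$ is moderate. Jackson's theorem and the
logarithmic bound on the Lebesgue constant show that $\sup_{[0,1]}|G-G_d|$ is at
most a moderate multiple of $(m^2/d)^K=m^{-K}$. Hence $G_d(R')\approx g(A)$.

Set $Y:=2R'-1$ and $\widetilde Y:=2\tR P-1$. Let $T_l$ and $\mathsf U_l$ be the
Chebyshev polynomials of the first and second kind. The differences
$T_l(\widetilde Y)-T_l(Y)$ satisfy the three-term recurrence of $Y$ with source
$2(\widetilde Y-Y)T_l(\widetilde Y)$. Since $\N{\mathsf U_l(Y)}\le l+1$, induction
as in Lemma~\ref{lem:powers} gives
\[
\N{T_l(\widetilde Y)-T_l(Y)}\le Cd^2\N{\widetilde Y-Y},\qquad l\le d.
\]
The Chebyshev coefficients of $G_d$ are moderate, so
$G_d(\tR P)\approx G_d(R')$. Thus $\tg P=G_d(\tR P)P\approx g(A)P$. Finally,
$g(A)=g(A)\Pi$ and $\Pi P\approx\Pi$ by Lemma~\ref{lem:fe}. Hence
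$g(A)P\approx g(A)$.
\end{proof}

\subsection{The box solver}

\begin{proposition}
Property {\rm(P2)} holds.
\end{proposition}
\begin{proof}
The reach is clear from the definition. The cubes $Q_{j\nu}$ have bounded overlap,
so we may estimate one cube at a time and sum the squares. Let
$Q:=Q_{j\nu}\subset\Omega_i$, and let $Q''$ be the union of the elements that meet
$Q'_{j\nu}$. These elements have diameter $\simeq h$. By the choice of $D$, the
domain of dependence of $Q''\times\{\tau_j\}$ at $t=0$ lies in $Q$.

\emph{Cost.} After quadrature, the Fourier coefficients are sums with kernel
$e^{-ix\cdot\xi}$. We factor out $e^{-i\tau_j\nu\cdot\xi}$ and map both variables to
unit cubes. Lemma~\ref{lem:fast} then applies with $\omega\le C\tau_j\mu_0$.

To evaluate \eqref{eq:box}, we cover $\Xi_j\setminus\{0\}$ by $O(\log m)$
non-overlapping cubes, each with side comparable to its distance $\kappa$ from the
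origin. We have
\[
\varphi_K^\pm(\tau_j,x,\xi)-\tau_j\nu\cdot\xi
=(x-\tau_j\nu)\cdot\xi+\sum_{l=1}^K\tau_j^l\varphi_{K,l}^\pm(x,\xi),
\]
with $\varphi_{K,l}^\pm$ real and homogeneous of degree one in $\xi$. In the
variables of the unit cubes, this is $\tau_j\kappa$ times a function with bounded
derivatives. The derivatives of $B_K^\pm/\kappa$ are bounded too. So
Lemma~\ref{lem:fast} applies with $\omega=\tau_j\kappa\le C\tau_j\mu_0$.

The number of points, the number of frequencies and $\omega^n$ are all at most
$C\calN(Q'')$. Hence $F_j$ is local. The summation errors are negligible, and we
take the sums to be exact from now on.

\emph{Boundedness.} With exact integrals, $F_j$ is defined on all of $H^2$. Its norm
is moderate, because $\#\Xi_j$ and $1/\tau_j$ are moderate and $|W|\le C\mu_0$. By
Lemma~\ref{lem:fe}, $F_jP\Psi_j\approx F_j\Psi_j$.

\emph{Accuracy.} Let $Z:=\eta_{j\nu}\Psi_jU$. By finite speed of propagation,
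$S(\tau_j)Z=S_i(\tau_j)Z$, and this function is supported in $Q'_{j\nu}$. We compare
it with \eqref{eq:box} on $Q''$ in three steps.

First, we replace $Z$ by its truncated Fourier series
$\sum_{\xi\in\Xi_j}c_\xi e^{ix\cdot\xi}$. The error in $H^1(Q)$ is at most
$C\mu_{j-1}^{-K}|Z|_{H^{K+1}(Q)}$. By \eqref{eq:cut}, the $\ell^2$ sum over $\nu$ of
these errors is at most $C\mu_jm^{-K/J}\N U$. By the local energy estimate, the
effect on the solution in $Q''$ is negligible.

Second, we replace $S_i(\tau_j)e^{ix\cdot\xi}$ by $W(\tau_j,x,\xi)$. For $\xi=0$
this is exact, because $A_i$ annihilates constants. Every other $\xi\in\Xi_j$
satisfies $cm\le|\xi|\le C\mu_0$, because $\tau_j\le1/m$. By \eqref{eq:wkb}, the
local energy estimate and Taylor's theorem in $t$, the error in $L^2(Q'')$ is
\[
O\big(|\xi|^{-K}+|\xi|^2\tau_j^{K+1}\big)=O(\mu_0^2m^{-K}).
\]

Third, we interpolate. The $x$-derivatives of $W$ of order $K+1$ are
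$O(\mu_0^{K+2})$. The interpolation error is therefore
$O(\mu_0(h\mu_0)^{K+1})=O(\mu_0m^{-K-1})$.

In the last two steps we sum over $\xi$, and $\sum_\xi|c_\xi|$ is at most a moderate
multiple of $\N Z$. Summing over the interior $\nu$ gives
$F_j\Psi_j\approx S(\tau_j)(1-\chi_j)\Psi_j$.
\end{proof}

\section{Convergence rates and complexity}\label{s:rates}

The input of the method is the vector of coefficients of $PU_0$. Given $T\ge1$, let
$N:=\lceil Tm\rceil$ and $\theta:=Tm/N$, so that $N\tau_{J-1}=T$. We compute
\begin{equation}\label{eq:output}
(u^*,v^*):=\tS_{J-1}^{\,N}PU_0,\qquad
\widetilde U:=(\tR\,\tg_0u^*,\ v^*)\in V\times X,
\end{equation}
where $g_0(s):=(1+s/\mu_0^2)\psi(\sqrt s/\mu_0)$. The last operation only serves to
control the error in the energy norm.

\begin{theorem}\label{th:main}
Let $\delta,M>0$. There are $J$, $K$, $m_0$ and $C$ with the following property. Let
$\lambda\ge2$, $1\le T\le\lambda$ and $m:=\max\{m_0,\lceil\lambda^{1/J}\rceil\}$.
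Then, for every $U_0\in H^1_0(\Omega)\times H$, the output \eqref{eq:output}
satisfies
\begin{equation}\label{eq:main}
\Tnorm{S(T)U_0-\widetilde U}
\le\Tnorm{\one_{(\lambda,\infty)}(\Lambda)U_0}+C\lambda^{-M}\N{U_0}.
\end{equation}
If $\Omega$ is bounded, its computation takes at most
\[
C\,T\,\lambda^{n+\delta}
\]
operations, set-up included. If $\Omega$ is unbounded and $U_0$ is supported in a
fixed ball, it takes at most $CT^{n+1}\lambda^{n+\delta}$ operations.
\end{theorem}
\begin{proof}
Set $(u^\flat,v^\flat):=S(T)\Psi_{J-1}^NU_0$. Since $\mu_{J-1}\ge m^J\ge\lambda$ and
$S(T)$ preserves the energy,
\[
\Tnorm{S(T)U_0-(u^\flat,v^\flat)}
\le\Tnorm{\one_{(\lambda,\infty)}(\Lambda)U_0}.
\]
The integer $N$ is moderate. By Proposition~\ref{prop:acc}, $\N{u^*-u^\flat}$ and
$\N{v^*-v^\flat}$ are at most negligible multiples of $\N{U_0}$.

The function $g_0$ is admissible, and $w:=g_0(A)u^\flat$ satisfies $\Pi w=w$. We
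also have $Rw=u^\flat$, because $2\mu_{J-1}\le\mu_0$. Therefore
\[
\tR\tg_0u^*-u^\flat=(\tR P-R_h)\tg_0u^*+R_h(\tg_0u^*-w)+(R_h-R)\Pi w.
\]
By Lemma~\ref{lem:res}, (P1) and the bound $\N{R_hz}_{\mathfrak b}\le\N z$, the
$\mathfrak b$-norm of each term is at most a negligible multiple of $\N{U_0}$. Since
$\N{\Lambda z}\le\mu_0\N z_{\mathfrak b}$, we obtain \eqref{eq:main} with
$Cm^{c_1-c_2K}$ in place of $C\lambda^{-M}$.

If $\Omega$ is bounded, the mesh has at most $Ch^{-n}\log m$ elements. By
Proposition~\ref{prop:cost}, the cost is at most
\[
CNm^\gamma h^{-n}\le CTm^{Jn+\gamma}\le CT\lambda^{n+\gamma/J}.
\]
If $\Omega$ is unbounded, all iterates are supported in a ball of radius $Cm^2N$.
This gives a further factor $CT^nm^{3n}$.

The exponent $\gamma$ depends only on $n$, so we first choose $J\ge\gamma/\delta$.
The exponents $c_1,c_2$ do not depend on $K$, so we then choose $K$ with
$c_2K-c_1\ge JM$.
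\end{proof}

\begin{cor}[Optimality]\label{cor:opt}
Let $\Omega$ be bounded, and fix $T\ge1$ and $s,\delta>0$. Consider the data with
$\Tnorm{\Lambda^sU_0}+\N{U_0}\le1$. For small $\varepsilon>0$, an approximation of
$S(T)U_0$ with energy error at most $\varepsilon$ can be computed in
$C\varepsilon^{-n/s-\delta}$ operations. Conversely, any algorithm that achieves
this error for all such data, and accesses $U_0$ through linear functionals, needs
at least $c\,\varepsilon^{-n/s}$ of them.
\end{cor}
\begin{proof}
With $M=s$, the right-hand side of \eqref{eq:main} is at most $C\lambda^{-s}$. We
choose $\lambda\simeq\varepsilon^{-1/s}$ and rename $\delta$.

For the converse, suppose that the algorithm uses $N'$ functionals on the zero
datum. By the min--max principle, the first $N'+1$ eigenvalues of $A$ are at most
$C(N'+1)^{2/n}$. The span of the corresponding eigenfunctions contains a function
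$v$ with $\N{\Lambda^sv}+\N v=1$ such that all these functionals vanish at $(0,v)$.
The algorithm gives the same output for $(0,v)$ and $(0,-v)$. For one of these data
its error is at least $\Tnorm{S(T)(0,v)}=\N v\ge c(N'+1)^{-s/n}$.
\end{proof}

\subsection{The Helmholtz equation}\label{ss:helm}

Let $\Omega$ be unbounded. Let $B$ be a ball containing $\Sigma$, outside which
$\rho=1$ and $a$ is the identity. For $\operatorname{Im}z>0$ set
$\mathcal R(z):=\one_B(A-z^2)^{-1}\one_B$. We consider wavenumbers $k\ge2$ such that
\begin{equation}\label{eq:resolvent}
\mathcal R\text{ extends holomorphically to }|z-k|<1/\log k,
\text{ with }\N{\mathcal R(z)}\le C_0k^{N_0}\text{ there},
\end{equation}
for fixed $C_0$ and $N_0$. This holds for all large $k$ for smooth non-trapping
obstacles and media \cite[section~4.6]{DZ}, and for the exterior of non-trapping
polygons \cite{BW}. If $f$ is supported in $B$, then $\mathcal R(k)f$ is the
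restriction to $B$ of the outgoing solution of $(A-k^2)u=f$.

\begin{theorem}\label{th:helm}
Let $\delta,M>0$ and assume \eqref{eq:resolvent}. Let $f$ be supported in $B$, with
$\N{A^lf}\le C_lk^{2l}$ for all $l\ge0$. Then $\mathcal R(k)f$ can be computed from
$Pf$, with error at most $Ck^{-M}$ in $L^2(\Omega\cap B)$, in at most
$Ck^{n+\delta}$ operations.
\end{theorem}
\begin{proof}
Take $m:=\max\{m_0,\lceil k^{1/J}\rceil\}$ and $\theta=1$. Let $z_l:=k+il/m$. By
\eqref{eq:resolvent} and Cauchy's estimates, the $K$th difference of $\mathcal R$ at
these points is $O(k^{N_0}(\log k/m)^K)$. Thus
\[
\mathcal R(k)\approx\sum_{l=1}^K(-1)^{l-1}\binom Kl\mathcal R(z_l).
\]
It suffices to compute $(A-z^2)^{-1}f$ for $z=z_1,\dots,z_K$.

Let $f^\flat:=\one_{[0,\mu_{J-1}]}(\Lambda)f$. Since $\mu_{J-1}\ge m^{1/J}k$, the
assumption on $f$ gives $\N{f-f^\flat}\le Cm^{-K/J}$. All the operators below have
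moderate norms, so we may exchange $f$ and $f^\flat$ freely.

The function $(A-z^2)^{-1}f^\flat$ is the first component of
$\int_0^\infty e^{izt}S(t)(0,f^\flat)\di t$. Since $\operatorname{Im}z\ge1/m$, the
part of the integral over $t>m^2$ is negligible. Let $N_j:=m$ for $j<J-1$ and
$N_{J-1}:=m^3$. The group property gives
\[
\int_0^{m^2}e^{izt}S(t)\di t
=\prod_{j=0}^{J-1}\Big(\sum_{l=0}^{N_j-1}e^{izl\tau_j}S(\tau_j)^l\Big)
\int_0^{\tau_0}e^{izt}S(t)\di t.
\]
All filters act as the identity on the range of $\one_{[0,\mu_{J-1}]}(\Lambda)$.
When this operator is applied to $(0,f^\flat)$, we may therefore replace
$S(\tau_j)$ by $S_j$ and multiply the last factor by $\Psi_0$. The entries of the
last factor are then admissible functions of $A$, given in closed form.

We compute that factor by (P1), and replace $S_j$ by $\tS_j$. By
Proposition~\ref{prop:acc} the total error is negligible. There are $O(m^3)$
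applications of the operators $\tS_j$, all to functions supported in a ball of
radius $Cm^5$. By Proposition~\ref{prop:cost} the cost is at most
$Cm^\gamma h^{-n}\le Ck^{n+\gamma/J}$. We choose $J$, and then $K$, as in
Theorem~\ref{th:main}.
\end{proof}

\begin{rem}
Plane wave scattering is covered. Let $u^{\rm inc}$ be the incident wave. Let
$\zeta\in C_c^\infty(B)$ equal one near the obstacle and the inhomogeneity,
enlarging $B$ if necessary. The total field is $(1-\zeta)u^{\rm inc}+u$, where $u$
is the outgoing solution with source $f=-(A-k^2)((1-\zeta)u^{\rm inc})$. The
function $f/k$ satisfies the assumptions of Theorem~\ref{th:helm}.
\end{rem}

\section{Conclusions and extensions}\label{s:concl}

We have shown that the dimension reduction behind space--time Trefftz methods holds
for the total work. In piecewise smooth media, propagating an arbitrary wave over a
fixed time costs almost as little as reading it.

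These are asymptotic results in exact arithmetic. The constants grow quickly as
$\delta\to0$, we have not tried to make them small, and we report no numerical
experiments. The theorems do not say at which frequency a method of this kind would
overtake time stepping.

Several questions remain open. For analytic data of the problem, one may hope to
replace $\lambda^\delta$ by a power of $\log\lambda$. Polyhedra with edges are not
covered, since Lemmas~\ref{lem:fe} and \ref{lem:res} would be needed on anisotropic
meshes. The three-dimensional Maxwell system is not covered either, because the
filters do not smooth static fields. Finally, it would be interesting to obtain the
same complexity with the variational DG coupling of \cite{KMPS,MP}.

\appendix
\section{Fast summation of the local expansions}\label{app}

The following is a version of the butterfly algorithm \cite{MB,CDY}. We use the
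branching ratio $m$ instead of $2$, so that the number of levels is bounded and
finite smoothness suffices.

\begin{lemma}\label{lem:fast}
Let $\Phi$ and $b$ be functions on $[0,1]^n\times[0,1]^n$, with $\Phi$ real. Assume
that their derivatives up to order $K+2$ are bounded by $C$, and that each can be
evaluated in $O(1)$ operations. Let $\omega>0$ be moderate, and let
$x_1,\dots,x_{N_1}$ and $y_1,\dots,y_{N_2}$ be points of $[0,1]^n$. Then the sums
\[
\sum_{l=1}^{N_2}e^{i\omega\Phi(x_q,y_l)}b(x_q,y_l)c_l,\qquad 1\le q\le N_1,
\]
can be computed with errors at most $Cm^{-K}\sum_l|c_l|$ in
$Cm^{3n}(N_1+N_2+\omega^n)$ operations.
\end{lemma}
\begin{proof}
Let $L\ge0$ be the least integer with $\omega\le m^L$. It is bounded independently
of $m$. At level $\ell=0,\dots,L$, divide the target domain into cubes $\mathsf X$
of side $m^{-\ell}$, and the source domain into cubes $\mathsf Y$ of side
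$m^{\ell-L-1}$. Let $x_{\mathsf X}$ be the centre of $\mathsf X$. For
$x\in\mathsf X$, consider the function
\[
y\longmapsto e^{i\omega(\Phi(x,y)-\Phi(x_{\mathsf X},y))}b(x,y).
\]
Its derivatives of order $\kappa\le K+1$ are at most
$C(1+\omega m^{-\ell})^\kappa\le Cm^{(L-\ell)\kappa}$. Its tensor-product
interpolant of degree $K$ on $\mathsf Y$, with nodes $z_t$ and Lagrange basis
$\mathsf L_t$, therefore has error $O(m^{-K})$. Hence, for all targets in
$\mathsf X$, a source of strength $c$ at $y\in\mathsf Y$ can be replaced by sources
of strengths
\[
c\,\mathsf L_t(y)\,
e^{i\omega(\Phi(x_{\mathsf X},y)-\Phi(x_{\mathsf X},z_t))}
\qquad\text{at the nodes }z_t.
\]
The error is at most $Cm^{-K}|c|$, and the sum of the moduli of the strengths grows
at most by a constant factor.

At level $0$ we apply this replacement to the given sources. At level $\ell\ge1$,
for each pair $(\mathsf X,\mathsf Y)$, we apply it to the $O(m^n)$ sources already
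computed for the parent of $\mathsf X$ and the subcubes of $\mathsf Y$. Each level
has $m^{(L+1)n}\le m^{2n}\max\{1,\omega\}^n$ pairs. At level $L$ only $O(m^n)$
sources remain for each $\mathsf X$, and we sum them directly. Adding the costs and
the errors of the $L+1$ levels proves the assertion.
\end{proof}

\end{document}
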